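\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ti}{\tilde}

\begin{document}

\title{On the M-property for two open Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs of real flags for which the intersection of the two open
Schubert cells in the complete flag variety is an M-variety. For opposite flags in
$\R^n$ this happens only when $n\le 4$. We also solve the same problem for the
variety of chains of flags attached to an arbitrary positive braid.
\end{abstract}

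\maketitle

\section{Introduction}

The flag variety is one of the basic examples of an M-variety: the sum of the mod $2$
Betti numbers of its real points is equal to that of its complex points, which is the
most that Smith theory allows. The same holds for its Schubert cells and Schubert
varieties. Intersections of cells taken with respect to different flags have a much
richer topology. The purpose of this paper is to decide when the intersection of two
open cells is an M-variety.

The flags opposite to a given complete flag in $\C^n$ form an open Schubert cell. For
two real flags, the intersection of the two open cells depends only on their relative
position, which is a permutation $w$ in $S_n$. We denote this intersection by $Y_w$.
It is the set of lower triangular $n$ by $n$ matrices with $1$'s on the diagonal such
that, for every $k$, the minor in the first $k$ columns and the rows
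$w(1),\ldots,w(k)$ is not zero. For example, $Y_{321}$ is the set of $(x,y,z)$ with
$z\ne 0$ and $z\ne xy$. Its real points form six contractible pieces and its complex
points have Betti numbers $1,2,2,1$, so it is an M-variety.

We will show that $Y_w$ is an M-variety if and only if $w$ satisfies the following
condition:
\begin{enumerate}
\item[$(*)$] \emph{There is no $k$ such that $w(i)>k$ for at least two $i<k$, and
$w(i)<k$ for at least two $i>k$.}
\end{enumerate}
Every permutation satisfies $(*)$ when $n\le 4$. The first failure is $w=45312$, with
$k=3$. It follows that two opposite open cells meet in an M-variety only for
$n\le 4$. It also follows that the number of $w$ in $S_n$ for which $Y_w$ is an
M-variety grows like $(3+\sqrt7)^n$, so these make up a vanishing proportion of all
permutations.

The question of the M-property for intersections of Schubert cells goes back to work
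of B.~Shapiro, M.~Shapiro, and Vainshtein around 1990 \cite{SV}, \cite{SS}. The
property was established in \cite{SS} for open cells in the variety of
point-hyperplane flags, and was shown there to fail for a larger arrangement of flags
in a Grassmannian. Since then the real and complex points of $Y_w$ have mostly been
studied separately. The real components were counted for opposite flags in
\cite{SSV1}, \cite{SSV2}, and Alves and Saldanha \cite{AS} proved that all real
components are contractible when $n\le5$. Up to a factor of affine space, the complex
points form a cluster variety \cite{SW}, and the rational cohomology of many cluster
varieties was found by Lam and Speyer \cite{LS}. Individual small cases can be
approached by comparing such computations, but we know of no earlier general answer.
For Schubert varieties themselves, Hone \cite{Ho} has recently extended the parallel
between real and complex points to parity sheaves.

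Our proof does not compute either set of Betti numbers when $(*)$ fails. The idea is
as follows. A point of $Y_w$ gives a matrix that has been factored in two ways. Each
factorization joins the matrix to the identity by a path, so we obtain a loop in
$SL_n(\C)$. The loop space contains a projective plane, familiar from Bott
periodicity, whose mod $2$ homology class is moved by complex conjugation. We show
that this plane can be realized in $Y_w$. But conjugation acts trivially on the mod
$2$ homology of an M-variety.

To carry this out by induction we need chains of flags whose type is an arbitrary word
in the simple reflections, reduced or not. The plane is constructed for one word of
length six, and it survives when letters are inserted. Every word that cannot be
reached from this one breaks up into words in a single letter, and for these the
M-property is elementary. The result for words is Theorem \ref{main}, and the
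criterion $(*)$ is Theorem \ref{perm}.

The varieties of chains are the double Bott--Samelson cells of Shen and Weng
\cite{SW}, and the moves that we perform on them are standard, see \cite{SW},
\cite{CGGS}. Arguments that find a small positive braid inside a larger one were used
by Baader \cite{Ba} and by Gao, Shen, and Weng \cite{GSW}. The passage from relations
among elementary matrices to loops comes from algebraic $K$-theory \cite[\S7]{Mi}.

\section{Smith theory}

For a space $Z$, let $b(Z)$ be the total dimension of $H_*(Z;\F_2)$. We identify a
variety $X$ defined over $\R$ with its set of complex points, and write $X(\R)$ for its
real points. The following lemma is a special case of \cite[VII, Thm.~1.6]{Br}.

\begin{lemma}[Smith, Borel]\label{smith}
Let $X$ be a quasi-projective variety defined over $\R$. Then $b(X(\R))\le b(X)$. If
equality holds, complex conjugation acts trivially on $H_*(X;\F_2)$.
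\end{lemma}

One calls $X$ an {\bf M-variety} when equality holds. By the K\"unneth formula, a
product of M-varieties is an M-variety, and a factor of affine space does not affect
the property.

\section{Open cells and chains of flags}

Let $G=SL_n(\C)$. Let $B$ and $B^-$ be the subgroups of upper and lower triangular
matrices, $U$ and $U^-$ their unipotent radicals, and $T$ the diagonal torus. The open
set $B^-B$ is isomorphic to $U^-\times B$, and consists of the matrices whose leading
principal minors are nonzero. Likewise $BB^-\cong U\times B^-$ consists of those whose
trailing principal minors are nonzero.

For $1\le i\le n-1$, let $x_i(z)$, $y_i(z)$, and $b_i(z)$ be the matrices that agree
with the identity except in rows and columns $i$ and $i+1$, where they are
$$
\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
\begin{pmatrix}z&-1\\1&0\end{pmatrix}.
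$$
The matrix $\dot s_i=b_i(0)$ represents the transposition $s_i=(i,i+1)$, and
\begin{equation}\label{bxy}
b_i(z)=x_i(z)\,\dot s_i=\dot s_i\,y_i(-z).
\end{equation}

A {\bf word} is a sequence $\beta=(i_1,\ldots,i_m)$ of letters from
$\{1,\ldots,n-1\}$. We write words by juxtaposition, with $i^k$ standing for $k$
copies of $i$. The letters of a {\bf subword} need not be consecutive. Set
$$
b_\beta(z)=b_{i_1}(z_1)\cdots b_{i_m}(z_m),\qquad
X(\beta)=\{z\in\C^m : b_\beta(z)\in B^-B\}.
$$
This is a smooth affine variety defined over $\R$. The partial products of
$b_\beta(z)$ give a chain of flags, which starts at the standard flag, changes its
$i_j$-dimensional subspace at the $j^{\text{th}}$ step, and ends in the open cell
$C=B^-B/B$.

By the Bruhat decomposition, the open cells of any two real flags are carried by an
element of $SL_n(\R)$ to $C$ and $wC$, for a unique $w$ in $S_n$. We set
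$Y_w=C\cap wC$.

\begin{lemma}\label{cells}
If $\beta$ is a reduced word for $w$, then $Y_w$ is isomorphic over $\R$ to the
product of $X(\beta)$ and an affine space. Moreover, $X(\beta)$ is isomorphic over
$\R$ to the open Richardson variety $C\cap BwB/B$.
\end{lemma}

\begin{proof}
Put $\dot w=b_\beta(0)$, $U_w=U\cap \dot wU^-\dot w^{-1}$, and
$U'=U^-\cap\dot wU^-\dot w^{-1}$. Since $\beta$ is reduced, $b_\beta$ maps $\C^m$
isomorphically onto $U_w\dot w$, which maps isomorphically onto $BwB/B$. This gives
the second assertion. The cell $wC$ is isomorphic to $\dot wU^-\cong U'\times
U_w\dot w$. For $u'$ in $U'$, the point $u'b_\beta(z)B$ lies in $C$ exactly when $z$
is in $X(\beta)$. So $Y_w\cong U'\times X(\beta)$.
\end{proof}

\section{Moves on words}

We say that two words are {\bf equivalent}, and write $\beta\sim\gamma$, if they are
related by a sequence of the following moves and their inverses: replacing consecutive
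letters $ij$ by $ji$, for $|i-j|\ge2$; replacing consecutive letters $iji$ by $jij$,
for $j=i+1$; and the {\bf rotation} that replaces a word $i\delta$ by $\delta i$. Any
two reduced words for a permutation are equivalent.

\begin{lemma}\label{moves}
If $\beta\sim\gamma$, then $X(\beta)$ and $X(\gamma)$ are isomorphic over $\R$.
\end{lemma}

\begin{proof}
For the first two moves this follows from the identities
\begin{equation}\label{braid}
\begin{aligned}
b_i(p)\,b_j(q)&=b_j(q)\,b_i(p) &&\text{for } |i-j|\ge2,\\
b_i(p)\,b_j(q)\,b_i(r)&=b_j(r)\,b_i(pr-q)\,b_j(p) &&\text{for } j=i+1.
\end{aligned}
\end{equation}
For the rotation, let $V\subset U$ and $V^-\subset U^-$ be the subgroups where the
$(i,i+1)$ entry, respectively the $(i+1,i)$ entry, is zero. Conjugation by $\dot s_i$
carries $V^-B$ onto $B^-V$. By \eqref{bxy},
\begin{equation}\label{rot}
\dot s_i\cdot y_i(-p)\,b_\delta(z)\,b_i(q)\cdot\dot s_i^{-1}
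= b_i(p)\,b_\delta(z)\,x_i(q).
\end{equation}
So the two conditions
$$
y_i(-p)\,b_\delta(z)\,b_i(q)\in V^-B
\qquad\text{and}\qquad
b_i(p)\,b_\delta(z)\,x_i(q)\in B^-V
$$
define the same variety $Z$ of triples $(p,z,q)$. Multiplication gives isomorphisms
from $y_i(\C)\times V^-B$ and from $B^-V\times x_i(\C)$ onto $B^-B$. The first shows
that forgetting $p$ maps $Z$ isomorphically onto $X(\delta i)$, and the second that
forgetting $q$ maps $Z$ isomorphically onto $X(i\delta)$.
\end{proof}

We will also move triangular matrices past the $b_i(z)$. By \eqref{bxy},
multiplication gives isomorphisms $b_i(\C)\times B\to B\dot s_iB$ and
$B^-\times b_i(\C)\to B^-\dot s_iB^-$. Hence, for $u$ in $B$ and $l$ in $B^-$, there
are identities
\begin{equation}\label{push}
u\,b_i(z)=b_i(z')\,u',\qquad b_i(z)\,l=l'\,b_i(z''),
\end{equation}
in which $(z',u')\in\C\times B$ is a regular function of $(u,z)$, and
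$(l',z'')\in B^-\times\C$ is a regular function of $(z,l)$.

\section{Decomposable words}

Define polynomials $P_k(z_1,\ldots,z_k)$ by $P_{-1}=0$, $P_0=1$, and
$P_k=z_kP_{k-1}-P_{k-2}$. The first row of the nontrivial block of $b_{i^k}(z)$ is
$(P_k,-P_{k-1})$. Therefore $X(i^k)$ is the variety
$$
X_k=\{z\in\C^k: P_k(z)\neq0\}.
$$
Its cohomology is well known (see \cite{LS}), but we need only an estimate.

\begin{lemma}\label{one}
Each $X_k$ is an M-variety.
\end{lemma}

\begin{proof}
The polynomials $P_k$ and $P_{k-1}$ have no common zero. Solving for $z_k$ therefore
identifies the hypersurface $P_k=0$ with $X_{k-1}$. The exact sequence for cohomology
with compact supports, together with Poincar\'e duality, gives
$b(X_k)\le 1+b(X_{k-1})$. Since $X_0$ is a point, $b(X_k)\le k+1$.

Now $P_k$ is the determinant of the symmetric tridiagonal matrix with
$z_1,\ldots,z_k$ on the diagonal and $1$'s next to it. The signature of this matrix is
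locally constant on $X_k(\R)$. Taking the $z_j$ large, with arbitrary signs, we see
that it has $k+1$ values. So $b(X_k(\R))\ge k+1$, and Lemma \ref{smith} gives equality.
\end{proof}

We define {\bf decomposable} words by induction on the length. The empty word is
decomposable. A nonempty word is decomposable if it is equivalent to $i^k\gamma$,
where $k\ge1$ and $\gamma$ is a decomposable word whose letters are all larger than
$i$.

\begin{lemma}\label{product}
If $\beta$ is decomposable, then $X(\beta)$ is isomorphic over $\R$ to a product of
varieties $X_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{moves} it suffices to show that $X(i^k\gamma)=X(i^k)\times X(\gamma)$
when the letters of $\gamma$ are larger than $i$. Let $M=b_{i^k}(z)$ and
$N=b_\gamma(z')$. The leading principal minor of $MN$ of size $j$ is that of $M$ if
$j\le i$, and is that of $N$ if $j>i$. The other leading principal minors of $M$ and
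$N$ are equal to $1$.
\end{proof}

For $1\le i\le n-2$ and $j=i+1$, let $\tau_i$ be the word $ijiiji$, which is the full
twist on three strands. Note that $\tau_i\sim ijijij\sim ijjijj$.

\begin{lemma}\label{dich}
Let $\mathcal C$ be a set of words that contains every $\tau_i$, and is closed under
equivalence and under insertion of letters. Then every word that is not in
$\mathcal C$ is decomposable.
\end{lemma}

\begin{proof}
We use induction on the length. Let $\beta$ be a nonempty word not in $\mathcal C$,
let $i$ be its smallest letter, and put $j=i+1$. Equivalent words use the same set of
letters, and we may assume that $\beta$ has the least number $k$ of $i$'s in its
equivalence class. If $\beta$ is written around a circle, these $i$'s cut it into $k$
gaps. Every letter in a gap, other than $j$, commutes with $i$.

We claim that at most one gap contains a $j$. This is clear if $k=1$, so let $k\ge2$.
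If a gap contained exactly one $j$, we could bring the two $i$'s at its ends next to
this $j$ and replace $iji$ by $jij$, lowering $k$. If two gaps each contained at least
two $j$'s, a rotation of $\beta$ would have $ijjijj$ as a subword, and $\beta$ would
be in $\mathcal C$. This proves the claim.

All the $i$'s can therefore be brought together, so that $\beta\sim i^k\gamma$ with
the letters of $\gamma$ larger than $i$. The word $\gamma$ is not in $\mathcal C$, so
it is decomposable by induction.
\end{proof}

\section{Loops in $SL_n$}

We first recall the periodicity theorem, in the form given in \cite[\S2.2]{At}. Let
$Z$ have the homotopy type of a finite complex, and let $g$ be a map from $Z$ to the
space $\Omega GL_n(\C)$ of loops based at the identity. Then $g$ is the clutching
function of a vector bundle $E_g$ on $Z\times S^2$. There is a unique class $\xi(g)$ in
$K(Z)$ such that
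$$
[E_g]-n=\xi(g)\otimes([H]-1),
$$
where $H$ is the line bundle on $S^2$ with clutching function $\zeta\in S^1$. The class
$\xi(g)$ depends only on the homotopy class of $g$, and is natural in $Z$. It is
additive for pointwise products of loops, and is unchanged when $GL_n$ is embedded as a
diagonal block in a larger general linear group. If $e$ is a family of idempotent
matrices on $Z$, then
\begin{equation}\label{bott}
\xi\bigl(\zeta\mapsto 1+(\zeta-1)e\bigr)=[\operatorname{im}e].
\end{equation}
The entrywise conjugate $\bar g$ is the clutching function of the conjugate bundle.
Since $[\bar H]-1=-([H]-1)$, we have $\xi(\bar g)=-\overline{\xi(g)}$. If $c_1$ and
$c_2$ are the Chern classes of $\xi(g)$, the total Chern class of $\xi(\bar g)$ is
therefore $(1-c_1+c_2-\cdots)^{-1}$. In particular,
\begin{equation}\label{chern}
c_2(\xi(g))+c_2(\xi(\bar g))=c_1(\xi(g))^2.
\end{equation}

Write $\PP^2$ for the complex projective plane; maps from $\PP^2$ are required only to
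be continuous. Let $\Gamma$ be the identity component of the Banach Lie group
$\Map(\PP^2,G)$, and let $\ti\Gamma$ be its universal covering group. The kernel
$\pi_1(\Gamma)$ of the covering is central, and is the group of homotopy classes of
maps $\PP^2\to\Omega G$. Because $G$ is simply connected, the subgroup of constant
maps lifts to a subgroup $G\subset\ti\Gamma$.

By a {\bf parameter space} we mean a space $S$ homeomorphic to some
$\C^a\times(\C^*)^c$. Every map $\PP^2\to\C^*$ has a logarithm, so $\Map(\PP^2,S)$
deformation retracts onto the constant maps. It follows that, for any continuous
$\varphi:S\to G$, the map $h\mapsto\varphi\circ h$ has a unique continuous lift
$$
\ti\varphi:\Map(\PP^2,S)\to\ti\Gamma
$$
that takes constant maps into $G\subset\ti\Gamma$. If $h_t$ is a homotopy to $h$ from a
constant map $h_0$ with $\varphi\circ h_0=1$, then $\ti\varphi(h)$ is the class of the
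path $\varphi\circ h_t$.

We apply this to the inclusions of $B$ and $B^-$ in $G$, and to the maps
$b_i:\C\to G$. Thus maps $u$, $l$, and $z$ from $\PP^2$ to $B$, $B^-$, and $\C$
determine elements $\ti u$, $\ti l$, and $\ti b_i(z)$ of $\ti\Gamma$, which we call
their {\bf lifts}. By uniqueness, lifts are compatible with complex conjugation.

An {\bf elementary identity} is an equality between two products of matrices that
depend continuously on a point of a parameter space $S$, where each factor has values
in $B$, or has values in $B^-$, or is $b_i$ of a function on $S$. For example,
\eqref{bxy}, \eqref{braid}, \eqref{push}, and the multiplication laws of $B$ and $B^-$
are elementary identities.

\begin{lemma}\label{lift}
If any map $\PP^2\to S$ is substituted in an elementary identity, and each factor is
replaced by its lift, the resulting equation holds in $\ti\Gamma$.
\end{lemma}

\begin{proof}
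By uniqueness, the lift of a pointwise product $\varphi\psi$ is $\ti\varphi\,\ti\psi$.
Also by uniqueness, if $\theta$ is a continuous map between parameter spaces, the lift
of $\varphi\circ\theta$ takes $h$ to $\ti\varphi(\theta\circ h)$. So both sides of the
equation are values, at the same point, of the lift of the same map $S\to G$.
\end{proof}

\section{Odd words}

The equation $b_\beta(z)=lu$, which holds on $X(\beta)$, need not lift to $\ti\Gamma$,
since $X(\beta)$ is usually not a parameter space. Given a map
$f=(f_1,\ldots,f_m):\PP^2\to X(\beta)$, set
$\ti b_\beta(f)=\ti b_{i_1}(f_1)\cdots\ti b_{i_m}(f_m)$. Write $b_\beta(f)=lu$, with
$l:\PP^2\to B^-$ and $u:\PP^2\to B$, and define $\kappa(f)$ in $\pi_1(\Gamma)$ by
$$
\ti b_\beta(f)=\kappa(f)\,\ti l\,\ti u.
$$
Two choices of $l$ and $u$ differ by a map to $T$, so by Lemma \ref{lift} they give the
same $\kappa(f)$. The {\bf degree} of $f$ is the value of $c_1(\xi(\kappa(f)))$ on a
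line in $\PP^2$. We call $\beta$ {\bf odd} if there is a map $\PP^2\to X(\beta)$ of odd
degree.

\begin{lemma}\label{obstruct}
If $\beta$ is odd, complex conjugation acts nontrivially on $H_4(X(\beta);\F_2)$.
\end{lemma}

\begin{proof}
We first construct a map $\lambda:X(\beta)\to\Omega G$ such that $\kappa(f)$ is the
class of $\lambda\circ f$ for every $f$. The inclusion of $T$ in $G$ is null-homotopic,
since it is a pointwise product of maps that factor through $\C^*$. Hence so is the
inclusion of $B$. We can therefore choose a path $\pi(u)$ from $1$ to $u$ in $G$ that
depends continuously on $u$ in $B$. For a map $u:\PP^2\to B$, the path $\pi\circ u$ in
$\Gamma$ represents $\ti u$, by the uniqueness of lifts. In the same way choose paths
$\pi^-(l)$ ending at $l\in B^-$, and paths $\pi_i(z)$ ending at $b_i(z)$. For $z$ in
$X(\beta)$, write $b_\beta(z)=l(z)u(z)$ with $l(z)\in U^-$ and $u(z)\in B$. Then the
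pointwise product
$$
\lambda(z)=\pi_{i_1}(z_1)\cdots\pi_{i_m}(z_m)\,\pi(u(z))^{-1}\,\pi^-(l(z))^{-1}
$$
has the required property.

Let $c=c_2(\xi(\lambda))$, a class in $H^4(X(\beta);\mathbb Z)$. Take $f$ of odd degree
$d$, and let $\bar f$ be $f$ followed by complex conjugation. Then $\kappa(\bar f)$ is
the conjugate of $\kappa(f)$, so \eqref{chern} gives
$$
\langle c,f_*[\PP^2]\rangle+\langle c,\bar f_*[\PP^2]\rangle=d^2.
$$
As $d^2$ is odd, the classes $f_*[\PP^2]$ and $\bar f_*[\PP^2]$ differ modulo $2$.
\end{proof}

\begin{lemma}\label{closed}
The set of odd words is closed under equivalence and under insertion of letters.
\end{lemma}

\begin{proof}
We show first that the isomorphisms of Lemma \ref{moves} preserve $\kappa$. For the
first two moves this is Lemma \ref{lift}, applied to \eqref{braid}. For a rotation,
take a map $(p,z,q)$ from $\PP^2$ to the variety $Z$ in the proof of Lemma
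\ref{moves}, and let $\kappa=\kappa(z,q)$. Write $y_i(-p)b_\delta(z)b_i(q)=vu$, where
$v$ has values in $V^-$ and $u$ has values in $B$. Then
$$
\ti y_i(-p)\,\ti b_\delta(z)\,\ti b_i(q)=\kappa\,\ti v\,\ti u.
$$
The equation $\dot s_ivu\dot s_i^{-1}=lv'$, with $l\in B^-$ and $v'\in V$, is an
elementary identity with parameter space $V^-\times B$. The identity \eqref{rot} is
also elementary. So conjugating by $\dot s_i$ in $\ti\Gamma$, and using the fact that
$\kappa$ is central, we find
$$
\ti b_i(p)\,\ti b_\delta(z)\,\ti x_i(q)=\kappa\,\ti l\,\ti v'.
$$
Since $v'x_i(-q)$ has values in $B$, this says that $\kappa(p,z)=\kappa$.

Next let $(f,g)$ be a map to $X(\beta\gamma)$, with $b_\beta(f)b_\gamma(g)=lu$. We
construct a map to $X(\beta i\gamma)$ with the same $\kappa$. Between $b_\beta(f)$ and
$b_\gamma(g)$ insert the product of constant matrices
$$
y_i(-1)\,b_i(1)\,x_i(1)=1.
$$
Use \eqref{push} repeatedly to move $y_i(-1)$ to the far left and $x_i(1)$ to the far
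right. The result is an equation
$$
b_\beta(f)\,b_\gamma(g)=l_1\,b_\beta(f')\,b_i(1)\,b_\gamma(g')\,u_1,
$$
with $l_1$ in $B^-$ and $u_1$ in $B$, and by Lemma \ref{lift} it holds for the lifts as
well. Thus $(f',1,g')$ maps $\PP^2$ to $X(\beta i\gamma)$, its matrix factors as
$(l_1^{-1}l)(uu_1^{-1})$, and $\kappa(f',1,g')=\kappa(f,g)$.
\end{proof}

\section{A projective plane of loops}

It remains to find one odd word. We use the loops \eqref{bott}, with idempotents chosen
so that half of each loop lies in $B^-B$ and the other half in $BB^-$.

\begin{lemma}\label{twist}
Each word $\tau_i$ is odd.
\end{lemma}

\begin{proof}
Everything takes place in a $3$ by $3$ diagonal block, so we may assume that $n=3$ and
$\tau=121121$. A direct calculation gives
$$
b_{121}(p,q,r)=
\begin{pmatrix}1&p&pr-q\\0&1&r\\0&0&1\end{pmatrix}J,
\qquad
J=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
$$
Since $JUJ=U^-$, there is an elementary identity $b_\tau(z)=u_0(z)\,l_0(z)$, where
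$z\mapsto(u_0(z),l_0(z))$ is an isomorphism from $\C^6$ onto $U\times U^-$.

For real $s$, write $\omega^s=\exp(\pi\sqrt{-1}\,s/3)$. A nontrivial nonnegative
combination of numbers $\omega^s$ is not zero if the exponents lie in an interval of
length $2$, since the numbers then lie in an open half plane. In particular, for
$x=[x_1:x_2:x_3]$ in $\PP^2$ we can define a matrix $e$ by
$$
e_{jk}=x_j\bar x_k\,\omega^k/D,\qquad
D=|x_1|^2\omega+|x_2|^2\omega^2+|x_3|^2\omega^3.
$$
It is an idempotent whose image is the line $x$. Set
$$
h_s=\bigl(1+(\omega^s-1)e\bigr)\cdot\operatorname{diag}(\omega^{-s},1,1).
$$
This is a family of loops in $SL_3(\C)$, parametrized by $\PP^2$, with period $6$ in
$s$ and with $h_0=1$. By \eqref{bott}, $\xi(h)=[\mathcal O(-1)]-1$.

Because $e$ has rank one, the principal minor of $1+(\omega^s-1)e$ on a set $I$ of
indices is
$$
1+(\omega^s-1)\sum_{k\in I}e_{kk}
=\frac1D\Bigl(\sum_{k\in I}|x_k|^2\omega^{k+s}+\sum_{k\notin I}|x_k|^2\omega^k\Bigr).
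$$
For $I=\{1\}$ and $I=\{1,2\}$ the exponents are $(1+s,2,3)$ and $(1+s,2+s,3)$. When
$0\le s\le3$, each of these triples lies in an interval of length $2$. For $I=\{3\}$
and $I=\{2,3\}$ the exponents are $(1,2,3+s)$ and $(1,2+s,3+s)$, and the same is true
when $-3\le s\le0$. Therefore
$$
h_s\in B^-B\quad\text{for } 0\le s\le 3,
\qquad
h_s\in BB^-\quad\text{for } -3\le s\le0.
$$

We can now factor the map $h_3=h_{-3}$ in two ways,
$$
h_3=l\,u=u_0\,l_0\,t,
$$
where $l$, $u$, $u_0$, $l_0$, $t$ are maps from $\PP^2$ to $U^-$, $B$, $U$, $U^-$, $T$.
Both $B^-B$ and $BB^-$ are parameter spaces. So $\ti l\,\ti u$ is the class of the path
$h_s$ as $s$ runs from $0$ to $3$, and $\ti u_0\,\ti l_0\,\ti t$ is the class of the
path $h_s$ as $s$ runs from $0$ to $-3$.

Let $f:\PP^2\to\C^6$ be the map that corresponds to $(u_0,l_0)$. Then
$b_\tau(f)=l\,(ut^{-1})$, so $f$ has values in $X(\tau)$. By Lemma \ref{lift},
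$$
\kappa(f)=(\ti u_0\,\ti l_0\,\ti t)\,(\ti l\,\ti u)^{-1}.
$$
This is the class of the loop $h$ run backwards. Hence
$\xi(\kappa(f))=1-[\mathcal O(-1)]$, and $f$ has degree $1$.
\end{proof}

\section{The Theorem}

A word $\beta$ determines a positive braid on $n$ strands, and its closure is an
oriented link $L(\beta)$. For $k\ge1$, let $T(2,k)$ be the closure of the positive
braid with two strands and $k$ crossings.

\begin{theorem}\label{main}
For a word $\beta$, the following are equivalent:
\begin{enumerate}
\item[(1)] $X(\beta)$ is an M-variety.
\item[(2)] Complex conjugation acts trivially on $H_4(X(\beta);\F_2)$.
\item[(3)] $\beta$ is decomposable.
\item[(4)] $X(\beta)$ is isomorphic over $\R$ to a product of varieties $X_k$.
\item[(5)] $L(\beta)$ is a split union of connected sums of links $T(2,k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Lemma \ref{smith}.

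(2) $\Rightarrow$ (3). By Lemma \ref{obstruct}, $\beta$ is not odd. By Lemmas
\ref{closed} and \ref{twist}, Lemma \ref{dich} applies to the set of odd words.

(3) $\Rightarrow$ (4) is Lemma \ref{product}, and (4) $\Rightarrow$ (1) follows from
Lemma \ref{one}.

(3) $\Rightarrow$ (5). Equivalent words give conjugate braids, and so the same link.
Suppose that the letters of $\gamma$ are larger than $i$. Then $L(i^k\gamma)$ is
obtained from $L(\gamma)$ by discarding the split unknot formed by strand $i$, and
taking the connected sum with $T(2,k)$ along strand $i+1$. Now use induction.

(5) $\Rightarrow$ (3). The link $L(\beta)$ bounds the surface made of one disk for each
strand and one twisted band for each letter. Let $\Lambda(\beta)$ be the first integral
homology of this surface, with the symmetrized Seifert form. We choose the sign of the
form so that $\Lambda(i^k)$ is the root lattice $A_{k-1}$. Each component of the
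surface is a fiber surface for its boundary \cite{St}. A fibered link is not split, its
fiber is unique up to isotopy, and the fiber of a connected sum is the boundary
connected sum of the fibers (see \cite[Ch.~4]{Ka}). Hence $\Lambda(\beta)$ depends only
on $L(\beta)$, and under (5) it is an orthogonal sum of lattices $A_{k-1}$.

The lattice $\Lambda(\tau_i)\cong\Lambda(ijjijj)$, for $j=i+1$, is $D_4$. Indeed, it
has a basis of four cycles, each passing through two successive bands with the same
letter, and these form the Dynkin diagram $D_4$, with the middle cycle for $j$ at the
center. A subword gives a subsurface, and so a sublattice. Lemma \ref{dich} therefore
applies to the set of words whose lattice contains $D_4$. But $D_4$ does not embed in a
sum of lattices of type $A$: a root $\varepsilon_a-\varepsilon_b$ of such a sum cannot
have inner product $\pm1$ with each of three mutually orthogonal roots. So $\beta$ is
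decomposable.
\end{proof}

\section{Interpretation for permutations}

For $w$ in $S_n$ and $1\le k\le n$, set
$$
r_k(w)=\#\{i<k: w(i)>k\},\qquad r'_k(w)=\#\{i>k: w(i)<k\}.
$$
Condition $(*)$ says that $\min(r_k(w),r'_k(w))\le1$ for all $k$. Both numbers are
weakly increasing for the Bruhat order \cite[Thm.~2.1.5]{BB}. So if $w$ satisfies
$(*)$, then so does every $v\le w$. We write $\beta_w$ for any reduced word for $w$.

\begin{lemma}\label{good}
Suppose that $w$ satisfies $(*)$ and fixes $1,\ldots,i-1$, where $1\le i\le n-1$. Then
$i^a\beta_w$ is decomposable for every $a\ge0$.
\end{lemma}

\begin{proof}
We use descending induction on $i$. For $i=n-1$ the word involves only one letter. Let
$i<n-1$, and put $j=i+1$. If $s_iw<w$ or $ws_i<w$, and $v$ is this shorter permutation,
then $i^a\beta_w\sim i^{a+1}\beta_v$. We may therefore assume that
$$
w(i)<w(i+1)\qquad\text{and}\qquad w^{-1}(i)<w^{-1}(i+1).
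$$
If $w(i)=i$, then $\beta_w$ has all its letters larger than $i$ and is decomposable by
induction, so we are done.

Otherwise the displayed inequalities force $w(i)\ge i+2$ and $w^{-1}(i)\ge i+2$. If
both of these were strict, $(*)$ would fail at $k=i+2$. So there are two cases.

If $w^{-1}(i)=i+2$, then $\beta_w\sim\beta_v\,ij$ for a permutation $v<w$ that fixes
$1,\ldots,i$. Braid moves change $iji^a$ into $j^aij$, so
$$
i^a\beta_w\ \sim\ \beta_v\,iji^a\ \sim\ \beta_v\,j^aij\ \sim\ i\,(j\beta_vj^a).
$$
If $w(i)=i+2$, then $\beta_w\sim ji\,\beta_v$ for such a $v$, and
$$
i^a\beta_w\ \sim\ jij^a\beta_v\ \sim\ i\,(j^a\beta_vj).
$$
In both cases the word in parentheses is equivalent to $j^{a+1}\beta_v$, which is
decomposable by induction.
\end{proof}

\begin{lemma}\label{bad}
If $w$ does not satisfy $(*)$, then $\beta_w$ is odd.
\end{lemma}

\begin{proof}
The permutation $45312$ has the reduced word $34234123$. We have
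$$
34234123\sim 1\,(2334234),
$$
$$
2334234\sim2342334\sim2324334\sim3234334\sim2\,(343343).
$$
The last word contains $\tau_3$, so $34234123$ is odd by Lemmas \ref{closed} and
\ref{twist}. The same argument applies after adding $k-3$ to every letter. This gives
an odd reduced word for the product of transpositions $v=(k-2,\,k+1)(k-1,\,k+2)$.

Now suppose that $r_k(w)\ge2$ and $r'_k(w)\ge2$, so that $3\le k\le n-2$. By Lemma
\ref{closed} and the subword property, it suffices to prove that $v\le w$. The descents
of $v$ are at $k-1$ and $k$. By the tableau criterion \cite[Thm.~2.6.3]{BB}, we need
only compare the first $k-1$ values, and the first $k$ values, of $v$ and $w$ in
increasing order. For $v$ these are
$$
1,\ldots,k-3,\,k+1,\,k+2\qquad\text{and}\qquad 1,\ldots,k-3,\,k,\,k+1,\,k+2.
$$
Since $r_k(w)\ge2$, two of the first $k-1$ values of $w$ are larger than $k$. Since
$r'_k(w)\ge2$, at most $k-3$ of the first $k$ values of $w$ are smaller than $k$, so
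three of them are at least $k$. These are the required inequalities.
\end{proof}

\begin{theorem}\label{perm}
For $w$ in $S_n$, the following are equivalent:
\begin{enumerate}
\item[(1)] The intersection $Y_w=C\cap wC$ of two open cells is an M-variety.
\item[(2)] The open Richardson variety $C\cap BwB/B$ is an M-variety.
\item[(3)] $w$ satisfies $(*)$.
\end{enumerate}
In particular, two opposite open cells meet in an M-variety if and only if $n\le4$.
\end{theorem}

\begin{proof}
By Lemma \ref{cells}, (1) and (2) each say that $X(\beta_w)$ is an M-variety. If $(*)$
holds, this is true by Lemma \ref{good} and Theorem \ref{main}. If $(*)$ fails, it is
false by Lemmas \ref{bad}, \ref{obstruct}, and \ref{smith}. For the longest
permutation, $r_k=r'_k=\min(k-1,n-k)$, which gives the last assertion.
\end{proof}

\begin{corollary}
The subset of the Grassmannian $\operatorname{Gr}(p,p+q)$ where all cyclically
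consecutive Pl\"ucker coordinates are nonzero is an M-variety if and only if
$\min(p,q)\le2$.
\end{corollary}

\begin{proof}
This set is the isomorphic image of $C\cap BwB/B$ under the projection to the
Grassmannian, for $w=(q+1,\ldots,q+p,1,\ldots,q)$ in one-line notation, see
\cite[\S5]{KLS}. For this $w$ we have $r_k\le q-1$ and $r'_k\le p-1$ for all $k$, while
$r_p$ and $r'_p$ are at least $\min(p,q)-1$.
\end{proof}

\begin{corollary}
Let $m_n$ be the number of $w$ in $S_n$ for which $Y_w$ is an M-variety. Then
$$
\sum_{n\ge0}m_nt^n=\frac{1-7t+8t^2}{(1-2t)(1-6t+2t^2)}.
$$
Thus $m_1,\ldots,m_6$ are $1,2,6,24,116,616$.
\end{corollary}

\begin{proof}
We use the usual encoding of permutations by weighted paths \cite{FZ}. Let $h_k$ be
the number of $i\le k$ with $w(i)>k$. This is also the number of $i>k$ with
$w(i)\le k$. If $h_k\ge3$, then $r_k$ and $r'_k$ are at least $2$. If $r_k$ and $r'_k$
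are at least $2$ and $w(k)\ne k$, then $h_{k-1}$ or $h_k$ is at least $3$. If $w(k)=k$,
then $r_k=r'_k=h_k$. So $(*)$ holds exactly when all $h_k\le2$, and $h_k\le1$ at every
fixed point.

Build the arrows $i\to w(i)$ from left to right. On arriving at $k$ there are
$h=h_{k-1}$ unfinished arrows in each direction. We may start two new arrows, which
raises $h$ by one. We may finish two, in $h^2$ ways, which lowers $h$ by one. Or we may
keep $h$ the same, either by finishing one arrow and starting another, in $2h$ ways, or
by fixing $k$. Under $(*)$ the level steps at heights $0,1,2$ therefore have weights
$1,3,4$, and the generating function is
$$
\cfrac{1}{1-t-\cfrac{t^2}{1-3t-\cfrac{4t^2}{1-4t}}}\ ,
$$
which simplifies to the stated one.
\end{proof}

\begin{remark}
We have not treated intersections in which neither cell is open, nor flag varieties of
other Lie types. The obstruction in \S7 uses the class $c_2$ on the loop space of
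$SL_n(\C)$, and we do not know what should replace it for a general group.
\end{remark}

\end{document}
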